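\documentclass[pra,twocolumn,aps,amssymb]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Exact Period of the Majorana Oscillations in a Quasiperiodic Superconducting Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Majorana mode of a $p$-wave chain in a sinusoidal potential of irrational frequency $\phi$ was found numerically by Satija to oscillate with a period equal to a Chern number of the Harper model near half filling. We derive the law behind this observation and extend it to arbitrary pairing. Let $\omega$ be the distance from $2\phi$ to the nearest integer, and $C=\lfloor1/\omega\rfloor$. In an explicit window of potential strengths, all crests of the Majorana envelope lie on a sequence with spacings $C$ and $C+1$, whose densities are fixed by Harper gap labels. Every site of this sequence is a crest when the pairing equals the hopping. For any other pairing, above an explicit potential strength, the phase-averaged fraction of missing crests is exponentially small in $C$, with no Diophantine condition. We also determine exactly when the dominant spacing is a Chern number near half filling. This identification fails for a set of fluxes of measure $\pi/2-4/3$.
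\end{abstract}
\maketitle

\section{Introduction}

A Majorana zero mode is one half of an ordinary fermion. Kitaev showed that such a mode is bound to each end of a $p$-wave superconducting wire in its topological phase \cite{Kitaev}. Its existence is protected by the bulk, but its shape depends on the potential along the wire. We consider the semi-infinite chain
\begin{align}
H=\sum_{n\ge1}\big[&(c^\dagger_{n+1}c_n+\Delta c^\dagger_{n+1}c^\dagger_n+\mathrm{h.c.})\nonumber\\
&+V_n(c^\dagger_nc_n-\tfrac12)\big],
\end{align}
with unit hopping, pairing $\Delta>0$, and
\begin{equation}
V_n=2\lambda\cos(2\pi\phi n+\delta),
\end{equation}
where $\lambda>0$ and $\phi$ is irrational. By the Jordan--Wigner transformation this is also an anisotropic $XY$ spin chain in a modulated field. The zero mode at the left end obeys
\begin{equation}
(1+\Delta)\psi_{n+1}+(1-\Delta)\psi_{n-1}+V_n\psi_n=0,
\label{zero}
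\end{equation}
with $\psi_0=0$ and $\psi_1=1$. In this normalization the topological phase is $\lambda<1+\Delta$ \cite{DSV,Cai}.

At $\Delta=0$ the spectrum is that of the Harper equation,
\begin{equation}
\psi_{n+1}+\psi_{n-1}+V_n\psi_n=E\psi_n,
\end{equation}
which describes electrons on a rectangular lattice with flux $\phi$ per cell. Each gap has a filling
\begin{equation}
\nu=k\phi \bmod 1,
\label{label}
\end{equation}
and the integer $k$ is its Chern number, or Hall conductivity \cite{TKNN}. For irrational $\phi$ and $\lambda\ne1$, every $k\neq0$ labels an open gap \cite{AYZ}. (See Ref.~\cite{GJY} for an account of recent work on $\lambda=1$.)

Ketoja and Satija related Eq.~(\ref{zero}) at the transition to the fluctuations of localized Harper states \cite{KS}, and Satija and Naumis noticed that it shares features with the Chern-4 Harper state \cite{SN}. Satija then computed the Majorana mode at $\Delta=1$, $\lambda=1.75$ for three fluxes \cite{Satija}. She found peaks with periods 2, 3 and 4, including the pattern $4,4,4,5$ at the golden mean. She proposed that the period is the Chern number of the main Harper gap near half filling.

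Related work has treated the oscillations inherited from the normal chain \cite{HV}, the renormalization of zero energy products for the self-dual Hofstadter model \cite{Koch}, and the gap labels of Sturmian Kitaev chains \cite{Caiger}. To our knowledge, the proposal of Ref.~\cite{Satija} has not been derived, and its range of validity is unknown.

In this paper we obtain the positions of the oscillations and their precise relation to Chern numbers. At $\Delta=1$ the problem is elementary, since $\psi_n$ is a product. Our main results concern $\Delta\ne1$, where the transfer matrices do not commute and the mode can follow a subdominant solution long enough to skip a peak.

Section II rewrites Eq.~(\ref{zero}) in terms of the doubled flux. Section III locates the crests exactly for every $\Delta$. Section IV compares their spacings with the Harper Chern numbers. Section V bounds the number of missing crests. The determinant estimates needed there are proved in the Appendices.

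\section{Zero Energy Equation and the Doubled Flux}

Write $2\phi=m\pm\omega$, with $m$ an integer and $0<\omega<1/2$, and set
\begin{equation}
\sigma=(-1)^m,\qquad C=\lfloor1/\omega\rfloor .
\end{equation}
For $0<\phi<1$ we have $\sigma=-1$ exactly when $1/4<\phi<3/4$. The substitution $\psi_n=\sigma^{n(n-1)/2}\chi_n$ gives
\begin{equation}
\chi_{n+1}+\epsilon\chi_{n-1}=v_n\chi_n,\qquad v_n=\Lambda\sin\pi x_n,
\label{chi}
\end{equation}
where $x_n=x_0+n\omega$, $x_0=\pm\delta/\pi-1/2$, and
\begin{equation}
\epsilon=\sigma\frac{1-\Delta}{1+\Delta},\qquad \Lambda=\frac{2\lambda}{1+\Delta}.
\end{equation}

For constant $v$, Eq.~(\ref{chi}) has an exponentially growing solution exactly when $|v|>1+\epsilon$. We call a site \emph{high} if $|v_n|>1+\epsilon$, and \emph{low} otherwise. Thus a site is high when $|V_n|>2\lambda_0$, where
\begin{equation}
\lambda_0=1\ \ (\sigma=+1),\qquad \lambda_0=\Delta\ \ (\sigma=-1).
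\end{equation}
Let $\mathcal S$ be the set of low sites $n\ge2$ that follow a high site.

For $\lambda>\lambda_0$, the high sites have $x_n\bmod1$ in an open arc centered at $1/2$. Its length is $h=(2/\pi)\arccos(\lambda_0/\lambda)$ and its right end is $x_*=(1+h)/2$. The step $\omega$ is shorter than both this arc and its complement when
\begin{equation}
\lambda\sin\frac{\pi\omega}{2}<\lambda_0<\lambda\cos\frac{\pi\omega}{2}.
\label{window}
\end{equation}
This window contains any given $\lambda>\lambda_0$ once $C$ is large. Within it, $n\in\mathcal S$ exactly when $x_n\in[x_*,x_*+\omega)$ modulo 1. Hence $\mathcal S$ consists of the terms $n_j\ge2$ of the Beatty sequence
\begin{equation}
n_j=\left\lceil\frac{j+x_*-x_0}{\omega}\right\rceil,\qquad j\in\mathbb Z .
\label{beatty}
\end{equation}
Its spacings are $C$ and $C+1$. Their densities per site satisfy $d_C+d_{C+1}=\omega$ and $Cd_C+(C+1)d_{C+1}=1$, so
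\begin{equation}
d_C=(C+1)\omega-1,\qquad d_{C+1}=1-C\omega .
\label{dens}
\end{equation}

\section{Crests of the Majorana Mode}

We describe the profile by the two-site envelope
\begin{equation}
A_n=|\psi_n|-\epsilon|\psi_{n-1}|.
\end{equation}
At $\Delta=1$ it equals $|\psi_n|$. In general $|\psi_n|=\sum_{k=0}^{n-1}\epsilon^kA_{n-k}$, so the two are related by a short-range convolution.

A \emph{crest} is a site $n\ge2$ with $A_{n-1}<A_n\ge A_{n+1}$. When $\epsilon>0$, the mode also has the fast sign oscillations familiar from the clean chain \cite{HV}, and their nodes produce cusps in $A_n$. To discard these, we require in addition that $\chi_{n-2}\chi_n\ge0$ when $\epsilon>0$.

\medskip\noindent
\textbf{Result 1.} \emph{In the window (\ref{window}), for every $\Delta>0$, every irrational $\phi$ and every $\delta$, all crests belong to $\mathcal S$. If $\Delta=1$ and no $V_n$ vanishes, the local maxima of $|\psi_n|$ with $n\geq2$ are exactly the sites of $\mathcal S$.}
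\medskip

The derivation compares Eq.~(\ref{chi}) with the increment
\begin{align}
I_n&=A_{n+1}-A_n\nonumber\\
&=|\chi_{n+1}|+\epsilon|\chi_{n-1}|-(1+\epsilon)|\chi_n| .
\end{align}
Whenever $|\chi_{n+1}|+\epsilon|\chi_{n-1}|=|v_n\chi_n|$, this becomes
\begin{equation}
I_n=(|v_n|-1-\epsilon)\,|\chi_n|.
\label{inc}
\end{equation}
For $\epsilon=0$, Eq.~(\ref{inc}) always holds, which proves both assertions at $\Delta=1$.

For $\epsilon>0$, the triangle inequality gives Eq.~(\ref{inc}) with ``$\ge$'', and equality holds if $\chi_{n-1}\chi_{n+1}\ge0$. Let $n$ be a crest. Equality holds at $n-1$ and $I_{n-1}>0$, so $n-1$ is high and $\chi_{n-1}\ne0$. If $\chi_n$ vanished, we would have $I_n=2\epsilon|\chi_{n-1}|>0$. Thus $\chi_n\neq0$, and $I_n\le0$ forces $n$ to be low.

For $\epsilon<0$, the triangle inequality gives Eq.~(\ref{inc}) with ``$\le$''. At a crest $I_{n-1}>0$, so $n-1$ is high, $\chi_{n-1}\neq0$, and $|\chi_n|>|\epsilon\chi_{n-2}|$. By Eq.~(\ref{chi}), $\chi_n$ then has the sign of $v_{n-1}\chi_{n-1}$. Suppose that $n$ were also high. Since $\omega<1-h$, the numbers $v_n$ and $v_{n-1}$ would have the same sign. The two terms of $\chi_{n+1}=v_n\chi_n+|\epsilon|\chi_{n-1}$ would then have the same sign, and Eq.~(\ref{inc}) would give $I_n>0$. This contradiction completes the proof.

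The same argument shows that there are no crests for $\lambda\le\lambda_0$. The oscillations therefore have a threshold inside the topological phase.

\section{Oscillation Period and the Harper Chern Numbers}

By Eq.~(\ref{dens}), the more frequent spacing of $\mathcal S$ is the integer $P$ nearest to $1/\omega$. We call it the period. The other spacing has density
\begin{equation}
d=|1-P\omega|<\omega/2 .
\end{equation}

\noindent
\textbf{Result 2.} \emph{If $\sigma=+1$ or $P$ is even, the Harper gaps with Chern numbers $\pm P$ have fillings $(1-d)/2$ and $(1+d)/2$. If $\sigma=-1$ and $P$ is odd, their fillings are $d/2$ and $1-d/2$, near the ends of the spectrum. The second case occurs for a set of $\phi\in(0,1)$ of measure $\pi/2-4/3\approx0.237$.}
\medskip

The fillings follow from Eq.~(\ref{label}) and
\begin{equation}
P\phi=\frac{Pm\pm1}{2}\mp\frac{1-P\omega}{2},
\end{equation}
because the first term is half an odd integer exactly when $Pm$ is even. For $\sigma=-1$, each $\omega$ comes from the two fluxes $(1\pm\omega)/2$. The measure in question is therefore
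\begin{equation}
\sum_{P=3,5,\dots}\left(\frac{1}{P-\frac12}-\frac{1}{P+\frac12}\right)=\frac\pi2-\frac43 .
\end{equation}

In the first case the proposal of Ref.~\cite{Satija} holds in a stronger form. The period is the Chern number of a gap, and the density of exceptional spacings is twice the distance of that gap from half filling.

In the second case the proposal is false. Take $\Delta=1$ and $\lambda=1.75$, as in Ref.~\cite{Satija}, and $\phi=\sqrt2/4$. Condition (\ref{window}) holds and $1/\omega=2+\sqrt2$, so the period is 3. The gaps with Chern numbers $\pm3$ have fillings $0.061$ and $0.939$. At $\Delta=1$ and $\lambda=\sqrt2$, condition (\ref{window}) holds for every irrational flux, so the whole exceptional set is realized.

The failure has a simple cause. At $\Delta=1$ the profile $|\psi_n|$ is the same for $\phi$ and $\phi+1/2$, whereas the Harper labels differ. In the second case, $P$ is a Chern number near half filling for the flux $\phi+1/2$.

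The inverse golden mean belongs to the first case, with $\omega=\sqrt5-2$ and $P=4$. The sites that begin a spacing 5 are the visits of $x_n$ to an arc of length $1-4\omega$. By the theory of return times for rotations \cite{Slater}, they recur after 17 or 21 sites. The pattern is thus a quasiperiodic mixture of the groups $4,4,4,5$ and $4,4,4,4,5$. The length 17 is again a Chern number, that of the gap at filling $0.507$.

\section{Persistence of the Oscillations at Arbitrary Pairing}

Result 1 allows sites of $\mathcal S$ to be skipped when $\Delta\ne1$. Let $\langle\cdot\rangle$ denote the average over $\delta$. If $Z_L$ is the number of sites of $\mathcal S\cap[1,L]$ that are not crests, the missing fraction is
\begin{equation}
F=\limsup_{L\to\infty}\frac{\langle Z_L\rangle}{\omega L}.
\end{equation}
Other fractions and densities below are meant in the same averaged sense. The relevant parameter is
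\begin{equation}
s=\frac{4\epsilon}{\Lambda^2}=\sigma\frac{1-\Delta^2}{\lambda^2}.
\end{equation}

\noindent
\textbf{Result 3.} \emph{Let $\Delta\ne1$, $\lambda>\lambda_0$ and $\lambda^2>|1-\Delta^2|$. There are constants $K,c>0$, depending only on $\lambda$, $\Delta$ and $\sigma$, such that for every irrational $\phi$}
\begin{equation}
F\le K|s|^{C/32}.
\label{main}
\end{equation}
\emph{The same law governs $|\psi_n|$ itself. Replace $x_*$ in Eq.~(\ref{beatty}) by a suitable $x_\dagger$, which is independent of $\delta$ and tends to $x_*$ as $C\to\infty$. Then all but a fraction $Ke^{-cC}$ of the resulting sites are local maxima of $|\psi_n|$, from which it falls monotonically by a factor of at least $e^{cC}$ on each side.}
\medskip

Together with Result 1, this shows that the spacings of the actual crests have the densities (\ref{dens}), up to errors exponentially small in $C$. The hypotheses hold near the topological transition for every $\Delta\neq1$. If $\epsilon>0$, or if $1/\sqrt2\le\Delta\le\sqrt2$, they reduce to $\lambda>\lambda_0$, which is also necessary for any crest to exist.

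We may assume that $C$ is large. Constants may change from line to line, and $o(1)$ refers to $C\to\infty$. Grouping sites into long cells is familiar from semiclassical treatments of the Harper equation \cite{Wil}, and chaining nearly rank-one matrices is the idea of the avalanche principle \cite{GS}. Here an exact determinant formula makes the estimates uniform in $\phi$.

\subsection{Transfer across one oscillation}

For an interval $J=[p,q]$, let $T_J$ be the matrix taking $(\chi_p,\chi_{p-1})$ to $(\chi_{q+1},\chi_q)$, and let $\Pi_J=\prod_{n\in J}v_n$. Note that $\det T_J=\epsilon^{|J|}$.

Let $k_j$ be the site nearest to the zero $x=j$ of the potential, so that $x_{k_j}=j+\eta_j\omega$ with $-1/2\le\eta_j<1/2$. Let $W_j$ consist of the sites within distance $\lfloor C/2\rfloor-1$ of $k_j$. It runs almost from one extremum of the potential to the next. Consecutive $W_j$ are separated by one to three sites.

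Call an interval \emph{regular} if $\mathrm{dist}(x_n,\mathbb Z)\ge\omega|s|^{C/8}$ at all its sites, and put $N=\lfloor|s|^{-C/16}\rfloor$. The Appendices prove three estimates. For regular $W_j$ with $j$ even,
\begin{equation}
T_{W_j}=\gamma\,\Pi_{W_j}\left[\binom{1}{1/\rho_+}(1,\ \rho_-)+o(1)\right],
\label{rank}
\end{equation}
where $\rho_\pm=\Lambda(1\pm\sqrt{1-s})/2$ and $1/K\le\gamma\le K$. Odd $j$ reduces to even $j$ under $\chi_n\to(-1)^n\chi_n$. Next, for regular $W_j$,
\begin{equation}
|\epsilon|^{|W_j|}/\Pi_{W_j}^2\le C^K|s|^{3C/4}.
\label{small}
\end{equation}
Finally, for every regular $J$ with $|J|\le N$,
\begin{equation}
\|T_J\|\le e^{KC}|\Pi_J| .
\label{long}
\end{equation}

\subsection{Locking to the dominant solution}

Let $\rho(y)$ be the larger root of $\rho^2-\Lambda\sin(\pi y)\rho+\epsilon=0$. Then $\rho(1/2)=\rho_+$ and $\rho(x_*)=1$. Choose $0<a<(x_*-1/2)/2$ so small that $\rho(y)$ is real and exceeds $\sqrt{|\epsilon|}$ on $[1/2-a,x_*+a]$. Choose a small $\theta>0$ such that all numbers $z$ within $2\theta$ of these roots are positive and satisfy $|\epsilon|/z^2\le\kappa<1$. We also take $2\theta<\rho_+-\rho_-$.

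The ratios $\rho_n=\chi_{n+1}/\chi_n$ obey
\begin{equation}
\rho_n=v_n-\epsilon/\rho_{n-1}.
\label{ric}
\end{equation}
Say that the mode is \emph{locked at $j$} if $|(-1)^j\rho_n-\rho(x_n-j)|\le\theta$ at the last site of $W_j$. Locking has three properties, which we check for even $j$.

(i) \emph{If the mode is locked at $j$, then $n_j$ is a crest.} One step of Eq.~(\ref{ric}) turns an error of at most $\theta$ into one of at most $\kappa(\theta+K\omega)\le\theta$. The bound therefore persists up to $x_n=j+x_*+a$. All these ratios are positive, so Eq.~(\ref{inc}) holds at $n_j-1$ and $n_j$, and the sign condition for a crest is met.

(ii) \emph{If the mode is locked at $j-1$ and $W_j$ is regular, then it is locked at $j$.} As in (i), it enters $W_j$ with a ratio within $\theta+o(1)$ of $-\rho_+$. The rank-one matrix in Eq.~(\ref{rank}) annihilates only the ratio $-\rho_-$. Hence the outgoing ratio is $\rho_++o(1)$.

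(iii) \emph{If $W_j$ is regular and the mode is not locked at $j$, its incoming vector $X$ satisfies}
\begin{equation}
\|T_{W_j}X\|\le C^K|s|^{3C/4}\,|\Pi_{W_j}|\,\|X\|.
\label{loss}
\end{equation}
To see this, let $Y$ be a unit vector with ratio $-\rho_+$. By Eq.~(\ref{rank}), $\|T_{W_j}Y\|\ge|\Pi_{W_j}|/K$, and the angle between the lines spanned by $T_{W_j}X$ and $T_{W_j}Y$ is bounded below. Comparing areas gives
$\|T_{W_j}X\|\le K|\epsilon|^{|W_j|}\|X\|/|\Pi_{W_j}|$.
Now apply Eq.~(\ref{small}).

\subsection{Counting the missing crests}

By (iii), each crest missed after a regular $W_j$ costs an exponentially large loss of amplitude. Herman's subharmonicity argument \cite{Herman} limits the total loss. The amplitude $\chi_{n+1}$ is a Laurent polynomial in $e^{i\pi x_0}$ whose leading coefficient has modulus $(\Lambda/2)^n$. Jensen's formula gives
\begin{equation}
\langle\ln|\chi_{n+1}|\rangle\ge n\ln(\Lambda/2)=\langle\ln|\Pi_{[1,n]}|\rangle .
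\label{herman}
\end{equation}

Divide the chain into blocks $J$ of $N$ sites, and let $G_J$ be the factor by which the norm of the solution vector changes across $J$. By Eq.~(\ref{herman}), the sum of $\langle\ln(G_J/|\Pi_J|)\rangle$ over any initial run of blocks is nonnegative.

The probability that a block is irregular is at most
\begin{equation}
2N\omega|s|^{C/8}\le p_0:=|s|^{C/16}.
\end{equation}
We always have $\ln G_J\le KN$, and the root mean square of $\ln|\Pi_J|$ is at most $KN$. By the Cauchy--Schwarz inequality, irregular phases contribute at most $KN\sqrt{p_0}$ to $\langle\ln(G_J/|\Pi_J|)\rangle$.

In a regular block, let $\ell_J$ be the number of $W_j\subset J$ at which the mode is not locked. By (ii), these are the first $\ell_J$ of them. Apply Eq.~(\ref{loss}) to each. The sites between two of them cost only a constant factor, since $|v_n|$ is close to $\Lambda$ there. Apply Eq.~(\ref{long}) to the two remaining pieces of $J$. For large $C$ this gives
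\begin{equation}
G_J\le e^{KC}|s|^{C\ell_J/2}\,|\Pi_J| .
\end{equation}

Set $\ell_J=0$ on irregular blocks, and let $\bar\ell$ be the mean of $\langle\ell_J\rangle$ over an initial run of blocks. We have shown that
\begin{equation}
0\le KC+\tfrac12C\bar\ell\,\ln|s|+KN\sqrt{p_0},
\end{equation}
so $\bar\ell\le K+K(N/C)\sqrt{p_0}$.

A block contains $N\omega+O(1)$ sites $n_j$. If it is regular, the mode is locked at all but at most $\ell_J+2$ of the corresponding $j$. The fraction of unlocked $j$ is therefore at most
\begin{equation}
K\left(C/N+\sqrt{p_0}+p_0\right)\le K|s|^{C/32}.
\end{equation}
By (i), this proves Eq.~(\ref{main}).

\subsection{Maxima of the wave function itself}

For $|y-x_*|\le a$, define $f(y)$ by iterating Eq.~(\ref{ric}) for $\lfloor aC\rfloor$ steps, ending at phase $y$ and starting from the value $\rho(y-\lfloor aC\rfloor\omega)$. The contraction in (i) gives $f=\rho+O(\omega)$ uniformly. Differentiating the iteration gives a geometric series with ratio at most $\kappa$, so
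\begin{equation}
f'(y)=\frac{\pi\Lambda\cos\pi y}{1-\epsilon/\rho(y)^2}+o(1)\le-c .
\end{equation}
Thus $f$ crosses 1 at a single point $x_\dagger=x_*+O(\omega)$.

If the mode is locked at $j$, the same contraction gives
\begin{equation}
|\rho_n|=f(x_n-j)+O(\kappa^{aC})
\end{equation}
for $|x_n-j-x_*|\le a$. On this stretch, $|\rho_n|>1$ before $j+x_\dagger$ and $|\rho_n|<1$ after it, unless some $x_n$ lies within $K\kappa^{aC}$ of that point. This exception affects a fraction of at most $KC\kappa^{aC}$ of the $j$. Finally, $|\ln|\rho_n||\ge c$ when $a/2\le|x_n-j-x_*|\le a$, which gives the factor $e^{cC}$ on both sides. This completes the proof of Result 3.

\subsection{Short periods}

Result 3 is informative for large $C$. The following bound applies to every flux, including the golden mean.

\medskip\noindent
\textbf{Result 4.} \emph{Fix $\lambda>1$ and let $r=\sqrt{|\epsilon|}$. As $\Delta\to1$, the set of local maxima of $|\psi_n|$ differs from $\mathcal S$ on a set of sites of density $O(r\ln(1/r))$, uniformly in $\phi$.}
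\medskip

Put $M_n=|\chi_n|+r|\chi_{n-1}|$. Equation (\ref{chi}) gives
\begin{equation}
M_{n+1}\le|v_n\chi_n|+rM_n\le(|v_n|+r)M_n .
\end{equation}
If $|\chi_n|<r|\chi_{n-1}|$ and $|v_n|\ge r$, then $|\chi_n|<M_n/2$, and the last bound improves by a factor $3/4$. By Eq.~(\ref{herman}), the density of such sites is at most
\begin{equation}
\frac{\langle\ln(1+r/|v_1|)\rangle}{\ln(4/3)}=O(r\ln(1/r)).
\end{equation}
The sites with $|v_n|<r$ or $||v_n|-1|\le r$ have density $O(r)$. At every other site $|\rho_n-v_n|\le r$, so $|\psi_{n+1}|>|\psi_n|$ exactly when $n$ is high. The result follows.

\section{Summary}

The oscillations of the Majorana mode are governed by the doubled flux. In the window (\ref{window}), their crests lie on the sequence (\ref{beatty}) for every pairing strength. They fill it completely at $\Delta=1$, and up to a fraction exponentially small in the period under the hypotheses of Result 3. The period is a Harper Chern number near half filling precisely under the parity condition of Result 2.

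Some questions remain open. For a short period such as the golden mean value 4, we have bounded the missing fraction usefully only near $\Delta=1$. For $\lambda_0<\lambda\le\sqrt{|1-\Delta^2|}$, we know where crests can occur but not how many do. We have not treated the doubly quasiperiodic chain of Ref.~\cite{Satija}.

\appendix

\section{Exact Determinant and the Rank-One Limit}

Define $D[p,q]$ by
\[
D[p,q]=v_qD[p,q-1]-\epsilon D[p,q-2],
\]
with $D[p,p-1]=1$ and $D[p,p-2]=0$. Then
\begin{equation}
T_{[p,q]}=\begin{pmatrix}D[p,q]&-\epsilon D[p+1,q]\\ D[p,q-1]&-\epsilon D[p+1,q-1]\end{pmatrix}.
\label{T}
\end{equation}
Write $[y]=\sin\pi\omega y$ and $B(n,l)=\prod_{i=1}^l[n-l+i]/[i]$. We use the formula
\begin{equation}
D[1,n]=\sum_{0\le l\le n/2}(-\epsilon)^lB(n-l,l)\prod_{k=l+1}^{n-l}v_k .
\label{lommel}
\end{equation}
This is the explicit form of Ismail's $q$-Lommel polynomials \cite{Ismail}, with base $e^{2\pi i\omega}$. It also follows by induction on $n$. In the recursion, the terms $l=0$ and $l=n/2$ agree immediately. The others agree because of the sine identity
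\[
[n-2l]\,v_n+[l]\,v_l=[n-l]\,v_{n-l}.
\]

Take a regular $W_j$, remove neither, one or both of its end sites, and relabel the result as $[1,n]$. Then $\tau=1/\omega-n-1$ lies in $(0,4)$. Let $R_l$ be the $l$th term of Eq.~(\ref{lommel}) divided by $\Pi_{[1,n]}$. We have $R_0=1$ and
\begin{equation}
\frac{R_{l+1}}{R_l}=\frac{-\epsilon\,[n-2l][n-2l-1]}{[n-l][l+1]\,v_{l+1}v_{n-l}} .
\label{ratio0}
\end{equation}

Put $u=n/2-l$. For $u\ge5$, the numbers $v_{l+1}$ and $v_{n-l}$ have opposite signs and moduli $\Lambda[u+c_1]$ and $\Lambda[u+c_2]$, with $|c_i|\le3/2$. The identities $[y]=[1/\omega-y]$ and $[2y]=2[y][1/(2\omega)-y]$ then give
\begin{equation}
\frac{R_{l+1}}{R_l}=s\,\frac{[u][u-\frac12]}{[u+c_1][u+c_2]}\,
\frac{[l+\frac{1+\tau}2][l+1+\frac\tau2]}{[l+1+\tau][l+1]} .
\label{ratio}
\end{equation}
On the range of these arguments, $|\partial_y\ln[y]|\le K/y$. The modulus of the ratio is therefore at most $|s|\exp(K/u+K/(l+1))$. Multiplying these bounds gives $|R_l|\le K(l+1)^K|s|^l$.

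There remain at most five steps, with $u<5$. In Eq.~(\ref{ratio0}) the factors $[n-l]$ and $[l+1]$ are then close to 1. Also $|v_k|\ge c\omega$ at all sites except the one nearest the zero, where $|v_k|\ge c\omega|\eta_j|$. That site is removed at most once. The last terms are thus bounded by $C^K|s|^{C/2}/|\eta_j|=o(1)$.

For fixed $l$, Eq.~(\ref{ratio}) gives $R_l=\binom{2l+\tau}{l}(s/4)^l+o(1)$. Dominated convergence and the generating function of these binomial coefficients \cite{GKP} yield, uniformly,
\begin{equation}
\frac{D[1,n]}{\Pi_{[1,n]}}=\frac{g^\tau}{\sqrt{1-s}}+o(1),\quad g=\frac{2}{1+\sqrt{1-s}} .
\end{equation}
Removing an end site raises $\tau$ by one. For even $j$, the potential is $-\Lambda+o(1)$ at the first site of $W_j$ and $\Lambda+o(1)$ at the last. Since $\rho_+=\Lambda/g$ and $\rho_+\rho_-=\epsilon$, substitution in Eq.~(\ref{T}) gives Eq.~(\ref{rank}). Here $\gamma=g^\tau/\sqrt{1-s}$, evaluated for the full $W_j$.

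\section{Bounds on Regular Intervals}

Define $\beta>0$ by $|s|=e^{-4\beta}$. Let cell $j$ consist of the $C$ or $C+1$ sites with $x_n\in[j-1/2,j+1/2)$.

The function $\ln(2\sin\pi y)$ is increasing on $(0,1/2)$ and has zero integral there. Comparing sums with integrals on each side of $k_j$ shows that the product of $2|\sin\pi x_n|$ over the cell, omitting $k_j$, is at least $\omega^2$. The full product is therefore at least $|\eta_j|\omega^3$. Each factor is at most 2, and $W_j$ omits at most three sites of the cell. Hence
\[
|\Pi_{W_j}|\ge(\Lambda/2)^{|W_j|}\,|\eta_j|\,\omega^3/8,
\]
which proves Eq.~(\ref{small}).

In a regular interval $J$, each complete cell contributes at least $\omega^3e^{-\beta C/2}\ge e^{-\beta C}$ to the product of $2|\sin\pi x_n|$. Each of the at most two incomplete cells contributes at least $e^{-KC}$. Thus
\begin{equation}
|\Pi_J|\ge(\Lambda/2)^{|J|}e^{-\beta|J|-KC}.
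\label{lower}
\end{equation}

We next bound $B$. By the $q$-binomial theorem, $|B(n,l)|$ is the modulus of the coefficient of $z^l$ in
\[
Q(z)=\prod_{k=1}^n(1+ze^{2\pi ik\omega}).
\]
For $|z|=e^{-\beta}$ and $n\le N$, expanding the logarithm gives
\begin{equation}
\ln|Q(z)|\le\sum_{t\ge1}\frac{e^{-\beta t}}{t}\min\Big(n,\frac1{|\sin\pi t\omega|}\Big)\le KC .
\end{equation}
For $t\le C/2$ we used $|\sin\pi t\omega|\ge2t\omega$, and for $t>C/2$ we used $n\le e^{\beta C/4}$. Cauchy's inequality now gives
\begin{equation}
|B(n,l)|\le e^{\beta l+KC}.
\label{B}
\end{equation}
No lower bound on the small denominators with $t>C/2$ was needed, which is why there is no Diophantine condition.

Finally, let $J$ be regular with $|J|\le N$, and expand each entry of $T_J$ by Eq.~(\ref{lommel}). The $l$th term contains $\Pi_J$ with $l$ or $l+1$ factors removed at each end. Apply Eq.~(\ref{lower}) to the two removed intervals and Eq.~(\ref{B}) to the coefficient. The term is then at most
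\[
e^{KC}|s|^le^{3\beta l}|\Pi_J|=e^{KC-\beta l}|\Pi_J| .
\]
Summing over $l$ proves Eq.~(\ref{long}).

\end{document}
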